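\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hel}{\mathsf{H}}

\begin{document}

\title{\bf Cost-Effectiveness of Repeated Screening Without a Natural History Model -- Estimation and Minimax Sample Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Screening guidelines specify when to start, how often to return and what to do after a finding. Such strategies are hard to evaluate from observational data, because a lesion is removed as soon as it is seen and almost nobody follows a given strategy through all $K$ rounds of a program. Inverse probability weighting needs a sample size exponential in $K$, and practice relies on models of the natural history of the disease. In this paper, we show that the exponential cost can be avoided without such a model. Suppose that a screen that finds nothing has no effect on health, and that attendance is unconfounded and satisfies a two-sided positivity condition. Then an explicit estimator recovers the benefit and cost of a screening and surveillance strategy to accuracy $\eps$ from $(K/k)^{O(k)}$ individuals, where $k=r+D+\log(1/\eps)$. Here $r$ bounds the number of findings under the strategy, and $D$ bounds the number of unscheduled rounds at which a lesion is detectable. Lesion growth, test sensitivity and survival are otherwise unrestricted. We prove a matching lower bound, and we determine the exact minimax exponent for sustained screening with memoryless attendance. The efficiency bound in the same model can be exponential in $K$, so the improvement is not available to unbiased estimators.
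\end{abstract}

\section{Introduction}

Preventive screening is a sequence of decisions. Annual stool testing for colorectal cancer (CRC) between ages 45 and 75, for example, involves 31 rounds, and a finding at any of them may lead to removal of a lesion and a new surveillance schedule. A recommendation therefore needs the benefit and cost of an entire strategy.

The usual tool for this purpose is microsimulation \citep{zauber}. It specifies how lesions arise, grow and are detected, and then simulates each strategy. Its assumptions are hard to check, since observing a lesion ends its growth.

\citet{xiong} proposed to answer such questions from observational cohorts. They defined a unified measure of benefit and cost and estimated it, as a function of the age at first screening, under Cox models for an illness-death process. They left follow-up and surveillance screening open, and named the truncated growth of lesions and dependent screening schedules as the obstacles.

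Longitudinal causal methods identify the value of a strategy \citep{robins86}, but at a high statistical price. If each round is attended with probability $\pi$, a fraction $\pi^K$ of the cohort attends all $K$ rounds, and the inverse probability weight has second moment $\pi^{-K}$. This growth can be avoided when the observed state is Markov \citep{kallus} or when a latent state forgets its past \citep{hu}. Neither condition suits an undetected lesion that causes death decades later.

The closest work uses the assumption that a test has no direct effect on health \citep{robins08,neugebauer,caniglia,kleist}. The resulting weights retain individuals who were tested more often than the strategy requires, but still discard those who miss a required test. \citet{liu} developed the efficiency theory under this assumption for a fixed number of visits. To our knowledge, it was not known whether the assumption changes the exponential dependence on $K$.

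We show that it does, and we determine how much data is needed. First, we construct an estimator for dynamic strategies whose sample size is polynomial in $K$ at any fixed accuracy. It allows multiple dependent lesions, removal on detection, time-varying confounders and competing death. Second, we obtain simultaneous confidence intervals and a guarantee for the selected strategy, with estimated attendance probabilities. Third, we prove that the sample size is optimal up to a constant in the exponent, find that constant for sustained screening with memoryless attendance, and show that the two main assumptions cannot be dropped.

Several ingredients come from other fields. Truncated expansions of importance weights appear in \citet{swaminathan} and \citet{cortez}, where the outcome is assumed to have only low-order interactions. Low-degree approximation of unions of events was studied by \citet{linial} and \citet{feldman}. Damping a series by binomial tail probabilities is due to \citet{efron}; see also \citet{orlitsky}. Our lower bounds use moment matching and bounded analytic functions, as in \citet{polyanskiy} and \citet{wu}. The new step is to show that the no direct effect assumption supplies the needed approximation, summed over all the histories that findings can generate.

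Section 2 gives the framework and the estimator. Section 3 treats the comparison of strategies, and Section 4 presents the minimax results. Section 5 concludes. All proofs are in the Supplemental Materials (SM) that follow the main text.

\section{Methodology}

\subsection{The Benefit and Cost of a Strategy}

Consider rounds $t\in[K]=\{1,\ldots,K\}$. Before round $t$ we observe $L_t$, which contains risk factors, treatments, and the ages at disease onset and death if these have occurred. Let $A_t\in\{0,1\}$ indicate attendance. Let $E_t$ be the \emph{finding}, with $E_t=0$ if the individual does not attend or the screen is negative. Every result that has consequences, including a complication, counts as a finding. The final status is $L_{K+1}$. Overbars denote histories. Define
\[
H_t=(L_1,E_1,\ldots,L_{t-1},E_{t-1},L_t),
\]
and call $H=H_{K+1}$ the \emph{health record}. It does not distinguish a negative screen from no screen. The data are $n$ independent copies of $(H,A)$, where $A=(A_1,\ldots,A_K)$.

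A strategy $d$ prescribes attendance $d_t(H_t)\in\{0,1\}$ at round $t$. This includes risk-based starting ages, fixed intervals and surveillance after findings. Let $H^d$ be the potential record under $d$. The estimand is
\[
\theta(d)=E\{y(H^d)\},
\]
where $y$ is a known function, rescaled to take values in $[0,1]$, that may depend on $d$. We write $Y=y(H)$. The examples of \citet{xiong} have this form. Restricted survival time, cause-specific years lost and quality-adjusted life years (QALY) are functions of the record, and the number of screenings under $d$ is $\sum_td_t(H_t^d)$. The net benefit, a multiple of QALY minus cost, is another choice of $y$.

\subsection{Causal Inference for Repeated Screening}

Let $\omega$ denote the latent natural history of an individual, including all lesions, test errors and responses to treatment. Its distribution is arbitrary.

\begin{itemize}
\item[] {\sc Assumption A1} (No Direct Effect of a Negative Screen). {\it There are functions $\ell_t$ and $x_t$ such that, in the cohort and under every strategy, $L_t=\ell_t(\omega,\bar E_{t-1})$, and $E_t=x_t(\omega,\bar E_{t-1})$ whenever $A_t=1$.}

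\item[] {\sc Assumption A2} (No Unmeasured Confounding). {\it In the cohort, $\Pr(A_t=1\mid\omega,\bar A_{t-1})=g_t(H_t,\bar A_{t-1})$.}
\end{itemize}

We call round $t$ \emph{detectable} if $x_t\ne0$. Under A1, a finding may change the future in any way. In particular, it may remove some lesions and leave others.

Fix versions of the $g_t$ that are defined for all attendance histories. For a record $h$, let $s=s(h)$ be the vector with entries $s_t=d_t(h_t)$, and define a probability distribution on $\{0,1\}^K$ by
\[
p_h(a)=\prod_{t=1}^Kg_t(h_t,\bar a_{t-1})^{a_t}\{1-g_t(h_t,\bar a_{t-1})\}^{1-a_t}.
\]
For $B\subseteq[K]$, write $a_B$ for the subvector on $B$, and $a^B$ for $a$ with the coordinates in $B$ flipped.

\begin{itemize}
\item[] {\sc Assumption A3} (Two-Sided Positivity). {\it There are constants $\eta\in(0,1]$ and $\pi\in(0,1)$, and for each $h$ a specified set $I_0=I_0(h)\subseteq[K]$, such that $p_h(a_{I_0}=s_{I_0})\ge\eta$ and}
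\[
p_h(a^{\{t\}})\le\frac{1-\pi}{\pi}\,p_h(a)\qquad\text{\it whenever }t\notin I_0,\ a_{I_0}=s_{I_0},\ a_t=s_t.
\]
\end{itemize}

Rounds in $I_0$ will receive ordinary inverse probability weights. One may take $I_0=\emptyset$ and $\eta=1$. Alternatively, $I_0$ may contain the rounds up to and including the first scheduled screen. The condition on $\eta$ is then a discrete counterpart of the starting-age positivity of \citet{xiong}.

At every other round, A3 asks that the probability of following the strategy, given attendance at all remaining rounds, be at least $\pi$ under $p_h$. We call attendance \emph{memoryless} if $g_t$ depends only on $H_t$. It may still depend on all past covariates and findings. In this case the condition is ordinary positivity. More generally, if $g_t\in[\pi_0,1-\pi_0]$ depends on $H_t$ and the last $b$ attendances, a flip changes at most $b+1$ factors of $p_h$, and A3 holds with $I_0=\emptyset$ and $\pi=\pi_0^{b+1}$. After death or loss of eligibility we set $g_t=d_t=x_t=0$, and these rounds satisfy the condition automatically.

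Two counts determine the difficulty of the problem. Let $N^d$ be the number of findings under $d$. Let $G^d$ be the number of rounds that, under $d$, are detectable but are neither scheduled nor in $I_0(H^d)$.

\subsection{Estimation}

For now, suppose that $g$ is known. Choose integers $r,D,J\ge0$ and a number $\rho\in(1-\pi,1)$, and set
\[
q=\Big(\frac{1-\pi}{\rho}\Big)^2,\qquad c_j=\Pr\{\mathrm{Binomial}(J+1,1-q)>j\},\quad 0\le j\le J.
\]
For a record $h$, let $F=\{t:e_t\ne0\}$ be the rounds with findings and $S=\{t:s_t=1\}$ the scheduled rounds. Put
\[
I=I_0\cup F,\qquad S_1=S\setminus I,\qquad S_0=[K]\setminus(S\cup I).
\]
For $T\subseteq S_1\cup S_0$, let $a^{[T]}$ be $a$ with $a_t$ replaced by $1-s_t$ for all $t\in T$. Define
\begin{align*}
\xi_T(a)&=(-1)^{|\{t\in T:\,a_t\ne s_t\}|}\,\frac{p_h(a^{[T]})}{p_h(a)},\\
Q(a)&=\sum_{T_1\subseteq S_1,\,|T_1|\le J}\ \sum_{T_0\subseteq S_0,\,|T_0|\le D}c_{|T_1|}\,\xi_{T_1\cup T_0}(a).
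\end{align*}
The weight and the estimator are
\begin{equation}\label{eq:est}
w(h,a)=\frac{\one\{F\subseteq S,\ |F|\le r,\ a_I=s_I\}}{p_h(\{a':a'_I=s_I\})}\,Q(a),\qquad
\widehat\theta(d)=\frac1n\sum_{i=1}^nw(H^{(i)},A^{(i)})\,Y^{(i)},
\end{equation}
with $w=0$ if $p_h(a)=0$.

Under memoryless attendance, $\xi_T=\prod_{t\in T}\xi_t$, where $\xi_t=\one\{a_t=s_t\}/\pi_t-1$ and $\pi_t$ is the probability of following the strategy at round $t$. The usual weight for the rounds outside $I$ is $\prod_t(1+\xi_t)=\sum_T\xi_T$. Thus \eqref{eq:est} keeps the low-order terms of that weight and damps them. It uses individuals who missed many screens, and it can assign negative weights. Write $\binom K{\le j}=\sum_{i\le j}\binom Ki$.

\begin{theorem}\label{thm:upper}
Under Assumptions A1--A3, for every $K$ and every distribution of natural histories:
\begin{enumerate}
\item The bias satisfies
\[
|E\widehat\theta(d)-\theta(d)|\le(1-\rho)^{-r}\Big(\frac{1-\pi}{\rho}\Big)^{J+1}+\Pr(N^d>r\text{ or }G^d>D).
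\]
\item The weight satisfies $|w|\le B:=\eta^{-1}\pi^{-(r+D+J)}\binom K{\le J}\binom K{\le D}$.
\item If attendance is memoryless, then $E(w^2)\le\eta^{-1}(16/\pi^3)^{r+D+J}\binom K{\le J}\binom K{\le D}$.
\end{enumerate}
\end{theorem}

The first bias term decreases geometrically in $J$ and does not involve $K$, while the variance is polynomial in $K$. The proof conditions on $\omega$ and sums over all records that the individual could produce. The weight nearly cancels every record in which a scheduled detectable round was missed, and a probability identity controls the sum of the remainders. Details are in SM Section 1.

\subsection{Some Common Strategies}

\begin{enumerate}
\item[] \textit{Example 1: Sustained Screening from a Given Age.} Suppose $d$ screens eligible individuals at every round from a starting age onward, and $I_0$ contains the rounds up to that age. Then $G^d=0$, and we take $D=0$. If screening ends at the first finding, we also have $N^d\le1$. With $r=1$, the probability in Theorem \ref{thm:upper} is then zero for every natural history.

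\item[] \textit{Example 2: Screening Intervals and Surveillance.} When $d$ leaves gaps between screens, $G^d$ counts the rounds that detectable lesions spend in those gaps. Only the tails of $N^d$ and $G^d$ under the strategy enter the bound. Nothing is required of the lesions that accumulate under other attendance patterns.
\end{enumerate}

For a numerical illustration, take $K=40$ scheduled rounds, independent attendance with probability $0.6$, and $N^d\le r=1$. With $D=0$, $J=6$ and $\rho=7/8$, the bias is below $0.034$. For an individual with no detectable round, the second moment of $w$ is $\sum_jc_j^2\binom{40}j(2/3)^j\approx5.5\times10^4$. For the usual weight it is $0.6^{-40}\approx7.5\times10^8$.

\section{Cost-Effectiveness Analysis of Screening Strategies}

A cost-effectiveness analysis compares a finite class $\mathcal D$ of strategies, and $g$ is usually unknown. Let $\widehat g$ be fitted on an independent sample, on which we condition. Measure its error by
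\[
\Delta=\sum_{t=1}^KE|\widehat g_t(H_t,\bar A_{t-1})-g_t(H_t,\bar A_{t-1})|.
\]
For a target accuracy $\eps\in(0,1)$, choose
\begin{equation}\label{eq:tune}
\rho=1-\pi/2,\qquad J=\big\lceil(2/\pi)\{r\log(2/\pi)+\log(1/\eps)\}\big\rceil.
\end{equation}

\begin{theorem}\label{thm:select}
Suppose that A1 and A2 hold, and that $\widehat g$ satisfies A3 with the same $\eta$ and $\pi$ for every $d\in\mathcal D$. Compute \eqref{eq:est} from $\widehat g$ and \eqref{eq:tune}. Let $\tau\ge\max_{d\in\mathcal D}\Pr(N^d>r\text{ or }G^d>D)$. With probability at least $1-\alpha$,
\[
\max_{d\in\mathcal D}|\widehat\theta(d)-\theta(d)|\le\delta:=\eps+\tau+2B\Delta+B\sqrt{\frac{2\log(2|\mathcal D|/\alpha)}n}.
\]
On this event, every maximizer $\widehat d$ of $\widehat\theta$ satisfies $\theta(\widehat d)\ge\max_{d\in\mathcal D}\theta(d)-2\delta$.
\end{theorem}

Given bounds on $\tau$ and $\Delta$, this yields simultaneous confidence intervals. When $y$ is the net benefit, it guarantees that the selected strategy is nearly the most cost-effective one. For fixed $r$, $D$, $\eps$, $\eta$ and $\pi$, a sample size polynomial in $K$ suffices even if $\mathcal D$ contains $2^K$ schedules. Estimating $g$ preserves this conclusion whenever $\Delta\le K^{O(1)}n^{-\kappa}$ for some $\kappa>0$. The proof is in SM Section 1.

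\section{Minimax Sample Size}

\subsection{General Schedules}

Fix $\pi\in(0,1)$ and a schedule $S\subseteq[K]$, and let $d_t=\one\{t\in S\}$. Take $Y=L_{K+1}\in[0,1]$. Let $\mathcal P(r,D)$ contain all natural history distributions and attendance mechanisms that satisfy A1--A3 with $I_0=\emptyset$, and for which $N^d\le r$ and $G^d\le D$ almost surely. Let $n^*(\eps)$ be the smallest $n$ for which some estimator, allowed to use $g$, satisfies $\Pr\{|\widehat\theta-\theta(d)|>\eps\}\le1/3$ throughout the model.

\begin{theorem}\label{thm:minimax}
There are $c,C,\eps_0>0$, depending only on $\pi$, with the following property. Let $r\ge1$, $D\ge0$, $0<\eps\le\eps_0$ and $k=r+D+\log(1/\eps)$. Suppose that $K\ge Ck$ and $|S|\ge K/3$. If $D>0$, suppose also that $K-|S|\ge K/3$. Then
\[
(K/k)^{ck}\le n^*(\eps)\le(K/k)^{Ck}.
\]
\end{theorem}

The exponent is therefore set by the number of findings, the time that lesions spend between scheduled screens, and the accuracy. The number of rounds enters only through the base. The lower bound holds even with no covariates and independently randomized attendance.

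\subsection{The Exact Exponent for Sustained Screening}

Let $R(n,K)$ be the minimax mean absolute error over the part of $\mathcal P(r,0)$ with memoryless attendance. The main case is $S=[K]$, for which $G^d=0$ automatically.

\begin{theorem}\label{thm:sharp}
Fix $\pi\in(0,1)$ and $r\ge1$, and let $|S|\ge K/3$. There are $c,C>0$, depending only on $\pi$ and $r$, such that for all integers $J\ge1$ and $K\ge CJ$,
\begin{align*}
R(n,K)&\ge cJ^{-1/2}(1-\pi)^J&&\text{if }n\le(cK/J)^J,\\
R(n,K)&\le CJ^{r}(1-\pi)^J&&\text{if }n\ge(CK/J)^J.
\end{align*}
The upper bound is attained by \eqref{eq:est}. In particular, if $K\to\infty$, $\log n/\log K\to\infty$ and $\log\log n/\log K\to0$, then
\[
R(n,K)=n^{-\{1+o(1)\}\log\{1/(1-\pi)\}/\log K}.
\]
\end{theorem}

Roughly, each $K$-fold increase in the cohort size multiplies the best possible error by the non-attendance probability $1-\pi$. Theorems \ref{thm:minimax} and \ref{thm:sharp} are proved in SM Section 2.

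\subsection{The Role of Bias and of the Assumptions}

\begin{proposition}\label{prop:limits}
Let $S=[K]$ and $r=1$. In parts 1--3, let each round be attended independently with probability $\pi$. The constants $c,C,\eps_0>0$ depend only on $\pi$.
\begin{enumerate}
\item At some distribution in $\mathcal P(1,0)$, every unbiased estimator has variance at least $\pi^{-K}/(8n)$, and the semiparametric efficiency bound is at least $\pi^{-K}/8$.
\item Suppose each individual has at most one lesion, which is present from entry and is detected independently at each screen with a constant, individual-specific sensitivity. Even in this submodel, $n^*(\eps)\ge\{K/\log(1/\eps)\}^{c\log(1/\eps)}$ for $\eps\le\eps_0$ and $K\ge C\log(1/\eps)$.
\item If negative screens may affect the outcome, then $n^*(\eps)\ge\pi^{-K}/4$ for $\eps<1/2$.
\item If A3 is replaced by the ordinary positivity condition $1/4\le g_t\le3/4$, then $n^*(\eps)\ge c\exp(c\sqrt K)$ for $\eps<1/12$, even if each individual has at most one detectable round.
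\end{enumerate}
\end{proposition}

Part 1 shows that the polynomial sample size cannot be obtained from a bound on the asymptotic variance of a regular estimator. Part 2 shows that the difficulty is present in a conventional natural history model. Part 3 is the familiar exponential lower bound, included for comparison. Part 4 shows that feedback from past attendance must be restricted; \citet{jajoo} gives a related hardness result for history-dependent data collection in a different model. The proof is in SM Section 3.

\section{Conclusions}

The benefit and cost of repeated screening can be estimated from observational data without a model for lesion growth, using a sample size polynomial in the number of rounds. Theorems \ref{thm:minimax} and \ref{thm:sharp} also describe the limits of this approach. A method that guarantees substantially higher accuracy from the same cohort, including microsimulation, must draw that accuracy from further assumptions.

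The results are theoretical, and we have not applied the estimator to a cohort. The required sample sizes remain large when $r$ or $D$ is large or when $\eps$ is small, as the lower bounds show they must in the worst case. We assumed discrete rounds, complete follow-up and no unmeasured confounding. Assumption A1 fails if reassurance after a negative screen changes health behavior. The exact constants in Theorem \ref{thm:minimax} remain open when $r$ or $D$ grows, or when attendance has memory.

\section*{Supplemental Materials}

\subsection*{1\quad Proofs of Theorems \ref{thm:upper} and \ref{thm:select}}

Define $P(m)=\sum_{j=0}^Jc_j(-1)^j\binom mj$ and $\beta=\{(1-\pi)/\rho\}^{J+1}$.

\begin{lemma}\label{lem:poly}
For every integer $m\ge0$, $(1-\pi)^m|P(m)-\one\{m=0\}|\le\beta\rho^m$.
\end{lemma}

\begin{proof}
The number $c_j=\Pr\{\mathrm{Binomial}(J+1,q)\le J-j\}$ is the coefficient of $v^{J-j}$ in $(1-q+qv)^{J+1}/(1-v)$. Hence $P(m)$ is the residue at $v=0$ of
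\[
\Big(\frac{1-q+qv}{v}\Big)^{J+1}(1-v)^{m-1}.
\]
The only other finite pole occurs when $m=0$, at $v=1$, with residue $-1$. The circle $|1-v|=q^{-1/2}$ encloses both points. On this circle,
\[
|1-q+qv|^2=1+q-2q\,\mathrm{Re}(1-v)=q|v|^2.
\]
The residue theorem gives $|P(m)-\one\{m=0\}|\le q^{(J+1-m)/2}$. Substituting $q^{1/2}=(1-\pi)/\rho$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
\emph{Step 1: the possible records.} Fix $\omega$. By A1, each attendance sequence determines a record. For a record $h$ that can arise in this way, let
\[
Z=\{t\notin F:x_t(\omega,\bar e_{t-1})\ne0\},\qquad m=m(h)=|Z\cap S|.
\]
Thus $Z$ is the unobserved set of missed detectable rounds. Induction on $t$ shows that $a$ produces $h$ if and only if $a_F=1$ and $a_Z=0$. By A2,
\begin{equation}\label{eq:law}
\Pr(H=h,A=a\mid\omega)=p_h(a)\one\{a_F=1,\ a_Z=0\}.
\end{equation}
In the same way, $h=H^d$ if and only if $F\subseteq S$ and $m=0$.

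Consider an auxiliary rule that attends each round scheduled by $d$ independently with probability $1-u$, where $0<u<1$, and attends no other round. It produces a possible record with $F\subseteq S$ with probability $(1-u)^{|F|}u^m$. These probabilities sum to one. Therefore, if $\mathcal H$ is the set of possible records with $F\subseteq S$ and $|F|\le r$,
\begin{equation}\label{eq:sum}
\sum_{h\in\mathcal H}u^{m(h)}\le(1-u)^{-r}.
\end{equation}

\emph{Step 2: consequences of positivity.} Fix $h\in\mathcal H$. Let $t\notin I_0$, and let $\mathcal E\subseteq\{a_{I_0}=s_{I_0}\}$ be an event that does not involve $a_t$. Summing the inequality in A3 gives
\[
p_h(\mathcal E,\ a_t=s_t)\ge\pi p_h(\mathcal E),\qquad p_h(\mathcal E,\ a_t\ne s_t)\le(1-\pi)p_h(\mathcal E).
\]
Let $p^*$ be $p_h$ conditioned on $a_I=s_I$, with expectation $E^*$. Applying these inequalities one coordinate at a time yields
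\begin{equation}\label{eq:pos}
p_h(a_I=s_I)\ge\eta\pi^r,\qquad p^*(a_{Z\cap S}=0)\le(1-\pi)^m.
\end{equation}
The second probability is zero if $Z\cap S$ meets $I$. Repeated use of A3 also gives $|\xi_T|\le\pi^{-|T|}$ on the support of $p^*$. Since $0\le c_j\le1$, part 2 follows.

\emph{Step 3: the mean weight of a record.} Put $\phi(a)=\prod_{t\in Z}(1-a_t)$. By \eqref{eq:law},
\[
E(wY\mid\omega)=\sum_{h\in\mathcal H}\Phi(h)y(h),\qquad\Phi(h)=E^*(Q\phi).
\]
We claim that
\begin{equation}\label{eq:Phi}
\Phi(h)=P(m)\;p^*\Big(a_{Z\cap S}=0,\ \sum_{t\in Z\cap S_0}a_t\le D\Big).
\end{equation}
Both sides vanish if $Z\cap S$ meets $I$, so assume that $Z\cap S\subseteq S_1$. The coordinates in $Z\cap I$ are then zero under $p^*$.

For $T=T_1\cup T_0$, write $a=b^U$, where $b=a^{[T]}$ and $U=\{t\in T:a_t=s_t\}$. By A3, $p^*(b)>0$ implies $p^*(b^U)>0$. This change of variables gives
\[
E^*(\xi_T\phi)=\sum_{b:\,b_T=1-s_T}p^*(b)\sum_{U\subseteq T}(-1)^{|T\setminus U|}\phi(b^U).
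\]
The inner sum factorizes over coordinates. A coordinate in $T\setminus Z$ contributes $0$, one in $T_1\cap Z$ contributes $-1$, and one in $T_0\cap Z$ contributes $1$. Hence the expectation is zero unless $T\subseteq Z$, in which case it equals
\[
(-1)^{|T_1|}\,p^*\big(a_{Z\cap S}=0,\ \{t\in Z\cap S_0:a_t=1\}=T_0\big).
\]
Multiplying by $c_{|T_1|}$ and summing over $T_1$ and $T_0$ proves \eqref{eq:Phi}.

\emph{Step 4: the bias.} If $h\in\mathcal H$ and $h\ne H^d$, then $m\ge1$. Lemma \ref{lem:poly}, \eqref{eq:pos} and \eqref{eq:Phi} give $|\Phi(h)|\le\beta\rho^m$.

If $N^d\le r$ and $G^d\le D$, then $H^d\in\mathcal H$ and its set $Z\cap S_0$ has at most $D$ elements. Thus $\Phi(H^d)=P(0)$, which is within $\beta$ of one. Otherwise, the coefficient of $y(H^d)$ in $E(wY\mid\omega)$ still lies in $[0,1]$, because $P(0)=c_0$. Consequently,
\[
|E(wY\mid\omega)-y(H^d)|\le\beta\sum_{h\in\mathcal H}\rho^{m(h)}+\one\{N^d>r\text{ or }G^d>D\}.
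\]
Apply \eqref{eq:sum} with $u=\rho$ and average over $\omega$. This proves part 1.

\emph{Step 5: memoryless attendance.} Under $p^*$, the variables $\xi_t$, $t\notin I$, are independent, with mean zero and variance at most $1/\pi$. The products $\xi_T$ are therefore orthogonal. Write $Q=Q_1Q_0$, where the two factors are the sums over $T_1$ and $T_0$. They are independent, and $E^*Q_0^2\le\pi^{-D}\binom K{\le D}$.

Records for which $Z\cap S$ meets $I$ contribute nothing. For the others, on the event $a_{Z\cap S}=0$ we have $\xi_t=-1$ for $t\in Z\cap S$. Then $Q_1$ is a linear combination of the $\xi_T$ with $T\subseteq S_1\setminus Z$ and $|T|\le J$. Each coefficient has absolute value at most
\[
\sum_{i\le J}\binom mi\le(4/\pi)^J(1+\pi/4)^m.
\]
Using $\phi\le\one\{a_{Z\cap S}=0\}$, \eqref{eq:pos} and $(1-\pi)(1+\pi/4)^2\le1-\pi/2$, we obtain
\[
E^*(Q^2\phi)\le(1-\pi/2)^m(16/\pi^3)^J\pi^{-D}\binom K{\le J}\binom K{\le D}.
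\]
By \eqref{eq:law} and \eqref{eq:pos}, $E(w^2\mid\omega)\le\eta^{-1}\pi^{-r}\sum_{h\in\mathcal H}E^*(Q^2\phi)$. Inequality \eqref{eq:sum} with $u=1-\pi/2$ now proves part 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:select}]
Consider a second cohort with the true natural history distribution and attendance mechanism $\widehat g$. It has the same $\theta(d)$, $N^d$ and $G^d$, and Theorem \ref{thm:upper} applies to it. Since $(1-\pi)/(1-\pi/2)\le e^{-\pi/2}$, the choice \eqref{eq:tune} makes the bias in that cohort at most $\eps+\tau$.

Couple the two cohorts by using the same $\omega$ and the same uniform variables to generate attendance. The probability that they first differ at round $t$ is at most $E|\widehat g_t-g_t|$. Hence the two means of $wY$ differ by at most $2B\Delta$. Hoeffding's inequality for variables in $[-B,B]$ and a union bound over $\mathcal D$ give the first claim. The second follows by applying the first to $\widehat d$ and to an optimal strategy.
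\end{proof}

\subsection*{2\quad Proofs of Theorems \ref{thm:minimax} and \ref{thm:sharp}}

We construct pairs of models whose observed laws $P_\pm=\bar P\pm\Gamma$ live on a finite set. Their values of $\theta(d)$ differ by an amount that we call the \emph{gap}. Their squared Hellinger distance satisfies
\begin{equation}\label{eq:hel}
\Hel^2=\sum(\sqrt{P_+}-\sqrt{P_-})^2\le2\sum\Gamma^2/\bar P.
\end{equation}
If $n\Hel^2\le1/16$, the total variation distance between the two sample laws is at most $(n\Hel^2)^{1/2}\le1/4$. Every estimator then errs by at least half the gap with probability at least $3/8$ under one of the models. This is Le Cam's two-point bound \citep[Chapter 2]{tsybakov}.

\begin{lemma}\label{lem:pair}
Let attendance have a fixed law $p$, independent of $\omega$. Let $X_i$ be finitely many random subsets of $[K]$, let $\sum_i|\gamma_i|\le1$, and put $f(a)=\sum_i\gamma_i\Pr(a_{X_i}=0)$. There are two models satisfying A1 and A2, with at most one finding per individual, that have gap $|f(s)|/2$ and $\Hel^2\le E_pf^2$. Each individual's detectable rounds lie within a realization of some $X_i$.
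\end{lemma}

\begin{proof}
With probability $|\gamma_i|/2$, the individual has one lesion, which is detectable at the rounds in $X_i$ until it is found. If it is found, $Y=1$. If it is not found, $Y=\one\{\pm\gamma_i>0\}$ under model $\pm$. All other individuals have no lesion, and their outcome is a fair coin. There are no covariates.

The two observed laws agree on records with a finding. Let $u(a)\ge1/2$ be the probability of no finding under attendance $a$. For $j\in\{0,1\}$,
\[
P_\pm(A=a,\text{ no finding},\ Y=j)=p(a)\{u(a)/2\pm(2j-1)f(a)/4\}.
\]
Now \eqref{eq:hel} gives $\Hel^2\le E_pf^2$. The two values of the estimand are $1-u(s)/2\pm f(s)/4$.
\end{proof}

For a polynomial $\gamma(x)=\sum_{m=0}^M\gamma_mx^m$, write $\|\gamma\|_1=\sum_m|\gamma_m|$. Given a block of $N\ge M$ rounds, let $X_m$ be a uniformly chosen $m$-element subset of the block, and let $f_\gamma(a)=\sum_m\gamma_m\Pr(a_{X_m}=0)$.

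\begin{lemma}\label{lem:moment}
Suppose the $a_t$ in the block are independent, with $\Pr(a_t=0)=\zeta\in(0,1)$. Then
\begin{equation}\label{eq:parseval}
Ef_\gamma^2=\sum_{j=0}^M\{\zeta(1-\zeta)\}^j\Big\{\frac{\gamma^{(j)}(\zeta)}{j!}\Big\}^2\binom Nj^{-1}.
\end{equation}
If also $\|\gamma\|_1\le1$, $\gamma$ has a zero of order at least $J\ge1$ at $\zeta$, and $M\le(1-\zeta)N/2$, then $Ef_\gamma^2\le2[M/\{(1-\zeta)N\}]^J$.
\end{lemma}

\begin{proof}
The functions $\chi_T=\prod_{t\in T}(1-a_t-\zeta)$ are orthogonal, with $E\chi_T^2=\{\zeta(1-\zeta)\}^{|T|}$. Moreover, $\one\{a_X=0\}=\sum_{T\subseteq X}\zeta^{|X|-|T|}\chi_T$. For $|T|=j$ we have $\Pr(T\subseteq X_m)=\binom mj/\binom Nj$. The coefficient of $\chi_T$ in $f_\gamma$ is therefore $\gamma^{(j)}(\zeta)/\{j!\binom Nj\}$, which proves \eqref{eq:parseval}.

If $\|\gamma\|_1\le1$, Cauchy's estimate gives $|\gamma^{(j)}(\zeta)|/j!\le(1-\zeta)^{-j}$. Use $\binom Nj\ge(N/M)^j$ and sum the geometric series over $j\ge J$.
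\end{proof}

In the next three constructions, attendance agrees with the schedule independently at each round with probability $\pi$. Constants depend only on $\pi$. Each construction gives an integer $J$ and a pair of models such that
\begin{equation}\label{eq:close}
\Hel^2\le(CJ/K)^J\qquad\text{whenever }K\ge CJ.
\end{equation}

\paragraph{Construction 1: accuracy.} Use the block $S$, so that $\zeta=1-\pi$, and let $J\ge1$. Choose an integer $C_1$ with $2\zeta^{C_1/2}\le1-\sqrt\zeta$. Let $\psi$ be the Taylor polynomial at zero, of degree $C_1J$, of $(1-\zeta x)^{-J}$. Set $\widetilde\gamma(x)=(\zeta-x)^J\psi(x)$, which has degree $M=(C_1+1)J$.

On $|x|=1$ we have $|\zeta-x|=|1-\zeta x|\le2$, and the Taylor remainder is at most
\[
\sum_{i>C_1J}\binom{J+i-1}{i}\zeta^i\le\zeta^{C_1J/2}(1-\sqrt\zeta)^{-J}\le2^{-J}.
\]
Thus $|\widetilde\gamma|\le2$ on the unit circle. Parseval's identity and the Cauchy--Schwarz inequality give $\|\widetilde\gamma\|_1\le2\sqrt{M+1}$. Apply Lemmas \ref{lem:pair} and \ref{lem:moment} to $\gamma=\widetilde\gamma/\|\widetilde\gamma\|_1$. The resulting models lie in $\mathcal P(1,0)$ and satisfy \eqref{eq:close}. Since the whole block is scheduled, $f_\gamma(s)=\gamma(0)$, and
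\begin{equation}\label{eq:gap}
\text{gap}\ge\frac{\zeta^J}{4\sqrt{M+1}}\ge cJ^{-1/2}(1-\pi)^J.
\end{equation}

\paragraph{Construction 2: unscheduled detectable rounds.} Use the block $[K]\setminus S$, so that $\zeta=\pi$. Put $v=(1-\zeta)/4$, and choose $c_1\in(0,1)$ with $v^{-1}\{(1+\zeta)/2\}^{1/c_1}\le1/2$. Suppose that $J=\lfloor c_1D\rfloor\ge1$, and set
\[
\widetilde\gamma(x)=x^D-\sum_{j<J}\binom Dj\zeta^{D-j}(x-\zeta)^j.
\]
This polynomial has a zero of order $J$ at $\zeta$ and degree $D\le2J/c_1$. The subtracted sum has $\|\cdot\|_1$ norm at most
\[
v^{-J}(\zeta+2v)^D=v^{-J}\{(1+\zeta)/2\}^D\le1/2.
\]
Hence $\gamma=\widetilde\gamma/\|\widetilde\gamma\|_1$ satisfies $f_\gamma(s)=\gamma(1)\ge1/3$. Lemmas \ref{lem:pair} and \ref{lem:moment} give two models with $N^d=0$, $G^d\le D$ and gap at least $1/6$, which satisfy \eqref{eq:close}.

\paragraph{Construction 3: findings.} Use the block $S$, of size $N\ge2r$, and put $\zeta=1-\pi$ and $b=\lfloor r/3\rfloor$. Suppose that $J=\lfloor\zeta b\rfloor\ge1$, and let $\gamma(x)=(1-x/\zeta)^J$. Draw a size uniformly from $\{b+1,\ldots,3b\}$, and then a uniform subset $X\subseteq S$ of that size. The rounds in $X$ are detectable regardless of earlier findings.

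For an individual with $i$ findings and $m=|X|-i$ missed detectable rounds, let $Y$ be Bernoulli with mean $(1\pm y_{im})/2$, generated by a uniform variable included in $\omega$. Here
\[
y_{im}=\gamma_m\Big/\binom{i+m}m\quad\text{if }b<i\le2b\text{ and }m\le J,
\]
and $y_{im}=0$ otherwise. This is valid because $|\gamma_m|\le(J/\zeta)^m/m!\le\binom{i+m}m$. Both models lie in $\mathcal P(r,0)$. Under $d$ we have $m=0$ and $i=|X|$, so the estimands are $1/2\pm1/4$.

Attendance outside the block carries no information and can be ignored. Consider an attendance vector $a$ on the block, with $|a|$ ones, and a finding set $F\subseteq\{t:a_t=1\}$ of size $i\in(b,2b]$. The contribution of $X=F$ shows that, for either value of $Y$,
\[
\bar P(a,F,Y)\ge\frac{p(a)}{4b\binom Ni}.
\]
Since $i+J\le3b$ and $\binom N{i+m}\binom{i+m}m=\binom Ni\binom{N-i}m$,
\[
|\Gamma(a,F,Y)|=\frac{p(a)}{4b}\Big|\sum_{m\le J}y_{im}\frac{\binom{N-|a|}m}{\binom N{i+m}}\Big|=\frac{p(a)}{4b\binom Ni}|f_\gamma(a)|,
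\]
where $f_\gamma$ is formed on the block $S\setminus F$. For all other sizes of $F$, $\Gamma=0$. Only the term $j=J$ is nonzero in \eqref{eq:parseval}, so $Ef_\gamma^2\le\{2J/(\zeta N)\}^J$. Summing \eqref{eq:hel} over $Y$, $a$, $F$ and the $b$ values of $i$ gives $\Hel^2\le\{2J/(\zeta N)\}^J$. This proves \eqref{eq:close}, as $K\ge CJ$ implies $N\ge2r$ for large $C$.

\begin{proof}[Proof of Theorem \ref{thm:minimax}]
For the upper bound, use \eqref{eq:tune} with $\eps/2$ in place of $\eps$. By Theorem \ref{thm:upper} and Chebyshev's inequality, $n\ge12B^2/\eps^2$ suffices. Here $r$, $D$, $J$ and $\log(1/\eps)$ are all $O(k)$. The inequality $\binom K{\le j}\le(eK/j)^j$ for $1\le j\le K$ gives $12B^2/\eps^2\le(K/k)^{O(k)}$.

For the lower bound, one of $\log(1/\eps)$, $D$ and $r$ is at least $k/3$. In the first case, use Construction 1 with $J=\lfloor\log(1/\eps)/[2\log\{1/(1-\pi)\}]\rfloor$. Its gap is at least $c(\eps/J)^{1/2}$. In the other cases use Construction 2 or 3. When $\eps_0$ is small enough, each choice has $J\ge1$, $ck\le J\le Ck$, and a gap greater than $2\eps$. The two-point bound and \eqref{eq:close} give
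\[
n^*(\eps)\ge\tfrac1{16}\{K/(CJ)\}^J.
\]
This is at least $(K/k)^{c'k}$ once $K/k$ exceeds a large enough constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
If $n\le(cK/J)^J$ with $c$ small, Construction 1 has $n\Hel^2\le1/16$. The two-point bound and \eqref{eq:gap} give the lower bound.

For the upper bound take $\rho=1-\pi/(J+2)$, so that $\rho^{-(J+1)}\le e$. By Theorem \ref{thm:upper}, the bias is at most $e\{(J+2)/\pi\}^r(1-\pi)^{J+1}$, and the variance is at most $n^{-1}(16/\pi^3)^{r+J}(eK/J)^J$. The latter is at most $(1-\pi)^{2J}$ when $n\ge(CK/J)^J$.

For the last statement, apply the upper bound with $J=\lfloor\log n/\log(CK)\rfloor$ and the lower bound with $J=\lceil\log n/\log(cK/\log n)\rceil$. Both values are $\{1+o(1)\}\log n/\log K$. They tend to infinity and are eventually at most $\log n=o(K)$, so the conditions of both bounds hold. Taking logarithms completes the proof.
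\end{proof}

\subsection*{3\quad Proof of Proposition \ref{prop:limits}}

\emph{Part 1.} In Lemma \ref{lem:pair}, use every deterministic set $X\subseteq[K]$, with coefficient $(-1)^{|X|}2^{-K}$. Then $f(a)=2^{-K}\prod_ta_t$. The laws $\bar P+u\Gamma$, $|u|\le1$, arise from mixtures of the two natural history distributions and belong to the model. Along this path the estimand has derivative $2^{-K}/4$. The Fisher information at $u=0$ is $\sum\Gamma^2/\bar P\le E_pf^2/2=4^{-K}\pi^K/2$. The Cram\'er--Rao bound for this submodel is therefore at least $\pi^{-K}/8$, which gives both claims.

\medskip\noindent\emph{Part 2.} For $i=0,\ldots,J$, let $X_i$ contain each round independently with probability $1-e^{-i/K}$. Let the $\gamma_i$ be the coefficients of $\{(x-e^{-\pi})/2\}^J$, whose absolute values sum to at most one. Then
\[
f(a)=\{(e^{-|a|/K}-e^{-\pi})/2\}^J.
\]
Lemma \ref{lem:pair} gives the gap $\frac12\{(e^{-\pi}-e^{-1})/2\}^J$. Integrating Hoeffding's tail bound gives
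\[
\Hel^2\le E(|A|/K-\pi)^{2J}\le2\,J!/(2K)^J\le(J/K)^J.
\]
Take $J=\lfloor c\log(1/\eps)\rfloor$, with $c$ small enough that the gap exceeds $2\eps$, and apply the two-point bound.

\medskip\noindent\emph{Part 3.} Let there be no findings, and compare the outcomes $Y=0$ and $Y=\prod_tA_t$. The gap is one, and the sample laws have total variation distance at most $n\pi^K$.

\medskip\noindent\emph{Part 4.} Put $b=\lceil\sqrt K\rceil$, $\lambda=1+1/b$ and $\sigma_t=2A_t-1$. Define $W_0=0$ and $W_t=\lambda W_{t-1}+\sigma_t$. Let $g_t=1/4$ if $W_{t-1}\ge0$, and $g_t=3/4$ otherwise. If $1\le|W_{t-1}|\le b/8$, then
\[
E(e^{|W_t|/2}\mid\bar A_{t-1})\le e^{|W_{t-1}|/2}\,e^{1/16}\,\frac{3e^{-1/2}+e^{1/2}}4\le e^{|W_{t-1}|/2}.
\]
If $|W_{t-1}|<1$, then $e^{|W_t|/2}\le e^{3/2}<5$. Stopping when $|W_t|$ first exceeds $b/8$ and applying Markov's inequality gives
\[
\Pr\Big(\max_{t\le K}|W_t|>b/8\Big)\le(1+5K)e^{-b/16}.
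\]

Let $\Lambda=\sum_{t=1}^K\lambda^{-t}$ and $\mu_t=\lambda^{-t}/\Lambda$. Since $\lambda^b\ge2$ and $K\ge b$, we have $\Lambda\ge b/2$. In Lemma \ref{lem:pair}, give each singleton $\{t\}$ the coefficient $2\mu_t/3$, and give the empty set the coefficient $-1/3$. Then
\[
f(A)=-\frac13\sum_t\mu_t\sigma_t=-\frac{\lambda^{-K}W_K}{3\Lambda}.
\]
The gap is $1/6$. We always have $|f|\le1$, and $|f|\le2^{-K/b}$ when $|W_K|\le b/8$. Hence
\[
\Hel^2\le4^{-K/b}+(1+5K)e^{-b/16}\le Ce^{-c\sqrt K},
\]
and the two-point bound completes the proof. \qed

\end{document}
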